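\documentclass[12pt]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{asss}[theorem]{Assumptions}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\la}{\lambda}
\newcommand{\w}{\omega}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\Si}{\Sigma}
\newcommand{\Bb}{\mathcal B}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{im}
\DeclareMathOperator{\Mas}{Mas}
\DeclareMathOperator{\SF}{sf}

\begin{document}

\title[Spectral Flow by a Comparison of Inertia]
{The General Spectral Flow Formula\\ by a Comparison of Inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

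\begin{abstract}
Booss-Bavnbek and Zhu expressed the spectral flow of a curve of
self-adjoint elliptic boundary problems, with varying principal symbol and
varying boundary condition, as a Maslov index. We give a short proof of
their formula, in its geometric and in its abstract version.

Both sides are defined by locally counting the negative eigenvalues of a
finite Hermitian matrix. Green's formula relates the two matrices $a$ and $b$
by an identity $\kappa^*b\kappa=ac$, with $\kappa$ invertible and $c$ close
to the identity. So the counts agree term by term. The proof needs no
homotopy invariance, no crossing forms and no symplectic reduction, and it
takes place in a single symplectic space.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A self-adjoint boundary problem has a zero eigenvalue when its boundary
condition meets the Cauchy data space of the operator. Along a curve of such
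problems, the spectral flow counts these events in the interior, and the
Maslov index counts them on the boundary. It is easy to see that the events
are the same. A spectral flow formula says that they are counted with the
same signs.

\subsection{History}
For Dirac operators the formula is due to T.~Yoshida \cite{Yo91} and
L.~Nicolaescu \cite{Ni95}. Extensions and other proofs are in
\cite{CLM96,BF98,BFO01,KL04,EP05}.

In 2004, B.~Booss-Bavnbek and C.~Zhu \cite{BZ04} let the principal symbol,
Green's form and the boundary condition all vary, and only continuously. Their
General Spectral Flow Formula has a geometric version
\cite[Theorem 0.1]{BZ04} and an abstract one \cite[Theorem 2.13]{BZ04}. They
add a spectral parameter, apply homotopy invariance on rectangles, and
evaluate two sides of each rectangle by the formula of \cite{BF98}. For this,
Maslov indices have to be compared in three spaces of boundary values. In
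2005 they gave a short proof for fixed maximal domain \cite{BZ05}. Their
memoir \cite{BZ18} treats varying maximal domains and operators of any order.
It builds a Maslov index in Banach bundles by symplectic reduction, proves the
formula in Sobolev spaces of traces, and then passes to $L^2$.

Direct arguments are known in other settings. M.~Izydorek, J.~Janczewska and
N.~Waterstraat \cite{IJW19} treat ordinary differential operators. X.~Hu,
A.~Portaluri and L.~Wu \cite{HPW26} treat finite-dimensional spaces of
boundary values, by scalar shifts and homotopy invariance. M.~Prokhorova
\cite{Pr24} deforms Fredholm pairs to obtain a family index theorem, which
gives the formula for loops in the boundary space of the maximal domain.

Closest in spirit to our proof is the computation, by Green's formula, that
the crossing forms of the two sides agree along a differentiable curve. See
J.~Robbin and D.~Salamon \cite{RS95}, \cite{BF98}, and, for varying domains,
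Y.~Latushkin and S.~Sukhtaiev \cite{LS20}.

\subsection{Goal and Method}
Our goal is to read the formula off the definitions of its two sides. Near a
given parameter value, the spectral flow is determined by the number of
negative eigenvalues of a Hermitian matrix $a$, the part of the operator
near $0$. The Maslov index is determined in the same way by a Hermitian matrix
$b$, the imaginary part near $1$ of an isometry of boundary values. We show
that
\begin{equation}\label{e:idea}
\kappa^*b\,\kappa=a\,c,\qquad \kappa\text{ invertible},\qquad \norm{c-I}<1 .
\end{equation}
The matrix $\kappa$ is a compression of the trace map. The error in
\eqref{e:idea} is a \emph{factor} close to $I$ rather than a small summand.
Hence it cannot change the sign of an eigenvalue, however small that
eigenvalue is.

One may regard \eqref{e:idea} as an equality of crossing forms in which nothing
has been differentiated. We have not seen it elsewhere. It covers degenerate
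crossings, non-isolated crossings and end points at once. There is no second
parameter, and the formula is not reduced to any known case of it.

\subsection{Main Results}\label{ss:main}
Let $M$ be a smooth compact Riemannian manifold with boundary $\Si$, and $E$ a
Hermitian bundle over $M$. We omit $E$ from the notation, and write
$\g:H^1(M)\to L^2(\Si)$ for the trace map. Let $\{A_s\}_{s\in[0,1]}$ be formally
self-adjoint elliptic differential operators of first order, forming a
continuous curve in $\Bb(H^1(M),L^2(M))$. Assume the weak inner unique
continuation property (UCP): $A_s$ is injective on $H^1_0(M)$. Green's form of
$A_s$ is
\[
\w_s(\xi,\eta):=-\ip{J_s\xi}{\eta}_{L^2(\Si)},
\]
where the skew-adjoint bundle automorphism $J_s$ over $\Si$ is the coefficient
of the inward normal derivative in $A_s$.

Let $Q_s$ be the Calder\'on projection of $A_s$, and let $\{P_s\}$ be a norm
continuous curve of pseudo-differential projections of order $0$ in
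$L^2(\Si)$. As in \cite{BZ04}, the set-up includes that $\{\ran Q_s\}$ is
continuous in $L^2(\Si)$, and that each $(\ker P_s,\ran Q_s)$ is a Fredholm
pair of Lagrangian subspaces for $\w_s$. Let $A_{s,P_s}$ be the restriction of
$A_s$ to $\{u\in H^1(M)\mid P_s\g u=0\}$.

\begin{theorem}[{\cite[Theorem 0.1]{BZ04}}]\label{t:geometric}
The operators $A_{s,P_s}$ form a continuous curve of self-adjoint Fredholm
operators in $L^2(M)$, the Maslov index below is defined, and
\[
\SF\{A_{s,P_s}\}=-\Mas\{\ker P_s,\ran Q_s\}.
\]
\end{theorem}

In \cite{BZ04} the tangential operator is also required to have symmetric
principal symbol. We do not use this. The continuity of $\{\ran Q_s\}$ is
needed to give the right side a meaning. It is quoted from other work in the
set-up of \cite{BZ04}, and we keep it in that role. We do not claim that it
follows from continuity in $\Bb(H^1(M),L^2(M))$ alone. Proposition
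\ref{p:calderon} proves it whenever $\{J_s\}$ is continuous in $C^1(\Si)$, which
covers the smooth families of \cite[Section 3.1]{BZ04}.

For the abstract version, let $A_s^{\min}$ be injective, closed, symmetric
operators in a Hilbert space $X$, with common dense domain $D_m$. Let $D_W$ be
a Hilbert space which contains $D_m$ as a closed subspace, and which is
continuously and densely embedded in each $\dom(A_s^{\min})^*$ with its graph
norm. Assume that $A_s:=(A_s^{\min})^*|_{D_W}$ is a continuous curve in
$\Bb(D_W,X)$. Let $\g:D_W\to H:=D_W/D_m$ be the quotient map. Let $H$ be
embedded in a Hilbert space $L$ with a continuous family of (weak) symplectic
splittings $(\w_s,L_s^+,L_s^-)$, such that $\w_s$ extends Green's form of $A_s$
and $H=(H\cap L_s^+)\oplus(H\cap L_s^-)$.

\begin{theorem}\label{t:abstract}
Let $\{(\la_s,\mu_s)\}$ be a continuous curve of Fredholm pairs of Lagrangian
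subspaces of $L$ of index $0$, with $\mu_s\cap H=\g(\ker A_s)$ and
$\la_s\cap\mu_s\subset H$. Suppose that the restrictions $A_{s,D_s}$ of $A_s$ to
$D_s:=\g^{-1}(\la_s)$ are self-adjoint and Fredholm. Then they form a continuous
curve, and
\[
\SF\{A_{s,D_s}\}=-\Mas\{\la_s,\mu_s\}.
\]
\end{theorem}

All these hypotheses are among \cite[Assumptions 2.9]{BZ04}, so Theorem
\ref{t:abstract} contains \cite[Theorem 2.13]{BZ04}. We have dropped the
continuity of $\{A_{s,D_s}\}$, the extension of $\{\mu_s\}$ to two parameters,
and the compatible splitting of $\dom(A_s^{\min})^*/D_m$.

\subsection{Plan of the Paper}
Section \ref{s:weak} recalls the Maslov index and proves the linear algebra
we need. Section \ref{s:green} proves \eqref{e:idea} and the formula, under
assumptions that cover both theorems. Section \ref{s:geometric} checks these
assumptions for elliptic operators. The Appendix recalls the spectral flow.
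Beyond textbook functional analysis, we use the continuity of Riesz
projections, stated in the Appendix, and three classical facts about a single
elliptic operator, stated in Subsection \ref{ss:facts}. No result of
\cite{BZ04} is used.

\section{Weak Symplectic Preliminaries}\label{s:weak}

\subsection{Splittings and Fredholm Pairs}\label{ss:pairs}
All spaces are complex, and all forms are linear in the first argument. A curve
of closed subspaces of a Hilbert space is \emph{continuous} if the orthogonal
projections are norm continuous. A curve of closed operators is continuous if
the graphs are.

\begin{definition}
A \emph{continuous family of symplectic splittings} of a Hilbert space $L$
consists of bounded skew-Hermitian forms $\w_s$ and $\w_s$-orthogonal
decompositions $L=L_s^+\oplus L_s^-$ into closed subspaces, with $\mp i\w_s$
positive definite on $L_s^\pm$. We write $\xi=\xi^++\xi^-$ and
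$S_s\xi:=\xi^+-\xi^-$, and we require $\w_s$ and $S_s$ to be norm continuous
in $s$.
\end{definition}

Then
\[
h_s(\xi,\eta):=-i\w_s(\xi,S_s\eta)
\]
is a bounded inner product on $L$, continuous in $s$, for which $L_s^+$ and
$L_s^-$ are orthogonal. It need not be complete; this is the \emph{weak} case.

A subspace $\la$ is \emph{Lagrangian} if it equals its annihilator $\la^{\w_s}$.
Closed subspaces $\la,\mu$ form a \emph{Fredholm pair} if $\la\cap\mu$ has finite
dimension and $\la+\mu$ is closed of finite codimension. The pair has
\emph{index $0$} if these two numbers agree. In Sections \ref{s:weak} and
\ref{s:green} we fix a continuous family of symplectic splittings and a
continuous curve $\{(\la_s,\mu_s)\}$ of Fredholm pairs of Lagrangian subspaces
of index $0$.

\subsection{The Maslov Index}
For $l,l'\in\la_s$, the equation $\w_s(l,l')=0$ reads
$h_s(l^+,l'^+)=h_s(l^-,l'^-)$. So $l$ is determined by either of its components,
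and $U_s:l^+\mapsto l^-$ is an $h_s$-isometry. In the same way $\mu_s$ gives an
isometry $V_s:m^+\mapsto m^-$. Following \cite{BZ04}, we combine $U_s$ and
$V_s^{-1}$ into one $h_s$-isometry $T_s$, defined on a subspace of $L$:
\[
T_s(l^++m^-):=m^++l^-,\qquad l\in\la_s,\ m\in\mu_s .
\]
For $\xi=l^++m^-\in\dom T_s$ we write $m_s(\xi):=m$. Then
\begin{equation}\label{e:T}
(T_s-I)\xi=S_s(m-l),\qquad m_s(\xi)=\xi+\bigl((T_s-I)\xi\bigr)^+ .
\end{equation}
For $\eta\in\la_s$ we have $\w_s(\eta,m)=\w_s(\eta,m-l)$, and therefore
\begin{equation}\label{e:boundary}
\w_s\bigl(\eta,m_s(\xi)\bigr)=h_s\bigl(\eta,-i(T_s-I)\xi\bigr),
\qquad \eta\in\la_s,\ \xi\in\dom T_s .
\end{equation}

\begin{lemma}\label{l:T}
The curve $\{T_s\}$ is a continuous curve of closed operators. Each $T_s$ has no
spectrum in some punctured disc around $1$, and its Riesz projection at $1$ has
range $\ker(T_s-I)=\la_s\cap\mu_s$.
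\end{lemma}

\begin{proof}
The graph of $T_s$ is the image of $\la_s\oplus\mu_s$ under the involution
$(l,m)\mapsto(l^++m^-,m^++l^-)$ of $L\oplus L$, which is bounded and norm
continuous in $s$. This proves the first claim.

By \eqref{e:T}, the operator $T_s-I$ has kernel $\la_s\cap\mu_s$ and closed
range $S_s(\la_s+\mu_s)$. These spaces are $h_s$-orthogonal, since $T_s$ is an
isometry. As the index is $0$, their direct sum is $L$. The part of $T_s-I$ in
the second summand is closed and bijective, so it has a bounded inverse. The
remaining claims follow.
\end{proof}

So the spectral flow of $\{T_s\}$ upward through $1$ is defined; see the
Appendix.

\begin{definition}\label{d:maslov}
$\Mas\{\la_s,\mu_s\}:=-\SF\{T_s\}$.
\end{definition}

\begin{rem}
If $h_s$ is complete, then $U_s$ and $V_s$ are unitary, and the eigenvalues $z$
of $T_s$ near $1$ correspond, with multiplicity, to the eigenvalues $z^2$ of
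$U_sV_s^{-1}$. So $\Mas\{\la_s,\mu_s\}=-\SF\{U_sV_s^{-1}\}$. This is the
convention of \cite{BZ05,BZ18} and of the proof of
\cite[Corollary 1.28]{BZ04}. The minus sign is not printed in
\cite[Definition 1.21]{BZ04}, but the formula requires it. Indeed, take
$-i\,d/dx$ on $[0,1]$ with $u(1)=e^{i\theta}u(0)$. Its eigenvalue near $0$ is
$\theta$, while $UV^{-1}=e^{i\theta}$.
\end{rem}

\subsection{A Lemma on Inertia}
For a Hermitian operator $a$ on a finite-dimensional Hilbert space, let
$n_-(a)$ be the number of its negative eigenvalues, with multiplicity. The
following is an easy case of the classical inertia theorems; cf.\ A.~Ostrowski
and H.~Schneider \cite{OS62}.

\begin{lemma}\label{l:inertia}
If $a$ and $ac$ are Hermitian and $\norm{c-I}<1$, then $n_-(ac)=n_-(a)$.
\end{lemma}

\begin{proof}
The operators $(1-\tau)a+\tau ac=a\bigl(I+\tau(c-I)\bigr)$, $0\le\tau\le1$, are
Hermitian and all have the same rank. So no eigenvalue changes its sign.
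\end{proof}

\section{Symplectic Analysis of Green's Formula}\label{s:green}

\subsection{General Assumptions}

\begin{asss}\label{a:general}
Let $D_W\hookrightarrow X$ be a continuous inclusion of Hilbert spaces, let
$\g\in\Bb(D_W,L)$, and let $\{A_s\}$ be a continuous curve in $\Bb(D_W,X)$. For
each $s\in[0,1]$ we assume:
\begin{enumerate}
\item[(a)] $\ip{A_su}{v}-\ip{u}{A_sv}=\w_s(\g u,\g v)$ for all $u,v\in D_W$;
\item[(b)] $A_s:D_W\to X$ is surjective;
\item[(c)] $\la_s\cap\mu_s\subset\g(\ker A_s)\subset\mu_s$;
\item[(d)] the restriction $A_{s,D_s}$ of $A_s$ to $D_s:=\g^{-1}(\la_s)$ is a
self-adjoint Fredholm operator in $X$.
\end{enumerate}
\end{asss}

Here $\ip{\cdot}{\cdot}$ is the inner product of $X$, and unmarked norms of
vectors are those of $X$ and $L$. Assumption (b) is the dual form of weak inner
UCP.

\subsection{A Representation Formula}
By (b), the operators $A_s$ have a continuous curve of right inverses
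$G_s\in\Bb(X,D_W)$. For instance, take
$G_s:=A_s^\dagger(A_sA_s^\dagger)^{-1}$, where $A_s^\dagger:X\to D_W$ is the
Hilbert space adjoint. Define continuous curves $K_s\in\Bb(L,X)$ and
$G_s'\in\Bb(X)$ by
\[
\ip{f}{K_s\xi}=\w_s(\g G_sf,\xi),\qquad \ip{f}{G_s'g}=\ip{G_sf}{g}
\qquad (f,g\in X,\ \xi\in L).
\]
The operator $K_s$ plays the role of the Cauchy integral.

\begin{lemma}\label{l:representation}
For $u\in D_W$ and $m\in\mu_s$ we have
\begin{gather}
u=K_s\g u+G_s'A_su,\label{e:cauchy}\\
\g u-\g G_sA_su\in\mu_s,\label{e:near}\\
\ip{A_su}{K_sm}=\w_s(\g u,m).\label{e:interior}
\end{gather}
Moreover, $\g:\ker A_{s,D_s}\to\la_s\cap\mu_s$ is bijective, with inverse $K_s$.
\end{lemma}

\begin{proof}
Green's formula (a) for the pair $G_sf,u$ gives \eqref{e:cauchy}. Since
$u-G_sA_su\in\ker A_s$, assumption (c) gives \eqref{e:near}. As $\w_s$ vanishes
on $\mu_s$, it follows that $\w_s(\g u,m)=\w_s(\g G_sA_su,m)$, which is
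\eqref{e:interior}. Finally, $\g(\ker A_{s,D_s})=\la_s\cap\mu_s$ by (c), and
$K_s\g u=u$ on $\ker A_s$ by \eqref{e:cauchy}.
\end{proof}

In \eqref{e:interior} the vector $m$ need not be the trace of anything. This is
why we can stay in the single space $L$.

\subsection{Continuity of the Self-adjoint Realizations}
Let $p_s$ and $q_s$ be the orthogonal projections of $L$ with kernels $\la_s$
and $\mu_s$. The map
\[
(p_s,q_s):L\longrightarrow\la_s^\perp\oplus\mu_s^\perp\cong L/\la_s\oplus L/\mu_s
\]
has kernel $\la_s\cap\mu_s$ and cokernel isomorphic to $L/(\la_s+\mu_s)$. So it
is Fredholm, and
\begin{equation}\label{e:fredholm}
\dist(\xi,\la_s\cap\mu_s)\le C_s\bigl(\norm{p_s\xi}+\norm{q_s\xi}\bigr),
\qquad\xi\in L .
\end{equation}
By \eqref{e:near},
\begin{equation}\label{e:pq}
p_s\g u=0\quad\text{and}\quad q_s\g u=q_s\g G_sA_su\qquad\text{for }u\in D_s .
\end{equation}

\begin{lemma}\label{l:continuity}
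{\rm (a)} There is a constant $C$ such that
$\norm{\g u}\le C(\norm{u}+\norm{A_su})$ for all $s$ and all $u\in D_s$.

{\rm (b)} The curve $\{A_{s,D_s}\}$ is continuous.
\end{lemma}

\begin{proof}
(a) The operator $K_s$ is injective on the finite-dimensional space
$\la_s\cap\mu_s$. Together with \eqref{e:fredholm}, this gives
\[
\norm{\xi}\le C'\bigl(\norm{p_s\xi}+\norm{q_s\xi}+\norm{K_s\xi}\bigr),
\qquad\xi\in L .
\]
Such an estimate persists for nearby $s$ with twice the constant. By
compactness, one constant serves for all $s$. Now put $\xi=\g u$, and use
\eqref{e:pq} and \eqref{e:cauchy}.

(b) We use a variant of the resolvent difference formula of \cite{LS20}. Fix
$t$, and let $R_s:=(A_{s,D_s}-i)^{-1}$. For unit vectors $f,g\in X$ put $u:=R_sf$
and $v:=R_t^*g\in D_t$. Green's formula gives
\begin{align*}
\ip{(R_t-R_s)f}{g}&=\ip{A_su}{v}-\ip{u}{A_tv}\\
&=\w_s\bigl(\g u,(p_s-p_t)\g v\bigr)+\ip{u}{(A_s-A_t)v},
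\end{align*}
because $p_t\g v=0$ and both $\g u$ and $(I-p_s)\g v$ lie in $\la_s$. We have
$\norm u\le1$ and $\norm{A_su}\le1$, so $\norm{\g u}\le2C$ by (a). By the closed
graph theorem, $R_t^*:X\to D_W$ is bounded. Hence $\norm{R_t-R_s}\to0$ as
$s\to t$, which is equivalent to the convergence of the graphs
\cite[Theorem IV.2.25]{Ka}.
\end{proof}

\subsection{Proof of the General Spectral Flow Formula}
Fix $t\in[0,1]$. Choose $\e\in(0,1)$ such that $A_{t,D_t}$ has no spectrum in
$0<|z|\le\e$, and $T_t$ has none in $0<|z-1|\le\e$. For $s$ near $t$, let
\[
Y_s\subset D_s\qquad\text{and}\qquad Z_s\subset\dom T_s
\]
be the ranges of the Riesz projections of $A_{s,D_s}$ for $|z|<\e$ and of $T_s$
for $|z-1|<\e$. We have $Y_t=\ker A_{t,D_t}$ and $Z_t=\la_t\cap\mu_t$. By Lemma
\ref{l:representation} and the continuity of the projections, $Y_s$ and $Z_s$
have the same finite dimension.

The restriction of $T_s$ to $Z_s$ is unitary for $h_s$. So
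\[
a_s:=A_s|_{Y_s}\qquad\text{and}\qquad
b_s:=\tfrac1{2i}\bigl(T_s-T_s^{-1}\bigr)\big|_{Z_s}
\]
are Hermitian, for $\ip{\cdot}{\cdot}$ and $h_s$ respectively. The number
$n_-(a_s)$ counts the eigenvalues of $A_{s,D_s}$ in $(-\e,0)$. The number
$n_-(b_s)$ counts the eigenvalues $z$ of $T_s$ with $|z-1|<\e$ and
$\operatorname{Im}z<0$. These are the counts which define the two spectral flows.

\begin{proposition}\label{p:local}
For all $s$ sufficiently close to $t$ we have $n_-(a_s)=n_-(b_s)$.
\end{proposition}

\begin{proof}
Let $\pi_s$ be the $h_s$-orthogonal projection of $L$ onto $Z_s$. It is norm
continuous in $s$, as one sees by orthonormalizing a continuous basis of $Z_s$.
Put $\kappa_s:=\pi_s\g:Y_s\to Z_s$. For $v\in Y_s$ let
\[
\xi_v:=\tfrac12\bigl(I+T_s^{-1}\bigr)\kappa_sv\in Z_s,
\qquad\text{so that}\qquad -i(T_s-I)\xi_v=b_s\kappa_sv .
\]
Let $c_sv$ be the orthogonal projection of $K_sm_s(\xi_v)\in X$ onto $Y_s$. For
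$u,v\in Y_s$ we have $\g u\in\la_s$, so \eqref{e:boundary} and
\eqref{e:interior} yield
\begin{align*}
h_s(\kappa_su,b_s\kappa_sv)&=h_s\bigl(\g u,-i(T_s-I)\xi_v\bigr)
=\w_s\bigl(\g u,m_s(\xi_v)\bigr)\\
&=\ip{A_su}{K_sm_s(\xi_v)}=\ip{u}{a_sc_sv}.
\end{align*}
In other words,
\begin{equation}\label{e:key}
\kappa_s^*\,b_s\,\kappa_s=a_s\,c_s .
\end{equation}

We claim that $\norm{c_s-I}\to0$ as $s\to t$. Write $x\approx y$ if
$\norm{x-y}\to0$ as $s\to t$, uniformly over the unit vectors $v\in Y_s$. By
\eqref{e:small} we have $A_sv\approx0$. By Lemma \ref{l:continuity}a, $\g v$ is
uniformly bounded. So \eqref{e:pq} gives $p_t\g v\approx0$ and
$q_t\g v\approx0$. By \eqref{e:fredholm} at the point $t$, the distance from
$\g v$ to $Z_t$ tends uniformly to zero. Hence
\[
\kappa_sv\approx\pi_t\g v\approx\g v .
\]
Again by \eqref{e:small}, the restriction of $T_s-I$ to $Z_s$ tends to zero in
the operator norm of $L$, and then so does that of $T_s^{-1}-I$. With
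\eqref{e:T} we get $m_s(\xi_v)\approx\xi_v\approx\kappa_sv\approx\g v$. Finally,
by \eqref{e:cauchy},
\[
K_sm_s(\xi_v)\approx K_s\g v=v-G_s'A_sv\approx v .
\]
This proves the claim.

Let $s$ be so close to $t$ that $\norm{c_s-I}<1$. If $\kappa_sv=0$, then
$c_sv=0$ and so $v=0$. Since the dimensions agree, $\kappa_s$ is bijective.
Sylvester's law of inertia, \eqref{e:key} and Lemma \ref{l:inertia} now give
$n_-(b_s)=n_-(a_sc_s)=n_-(a_s)$.
\end{proof}

\begin{theorem}[General Spectral Flow Formula]\label{t:general}
Under Assumptions \ref{a:general}, the curve $\{A_{s,D_s}\}$ is continuous and
\[
\SF\{A_{s,D_s}\}=-\Mas\{\la_s,\mu_s\}.
\]
\end{theorem}

\begin{proof}
Continuity is Lemma \ref{l:continuity}b. Divide $[0,1]$ into finitely many
intervals, each contained in one of the neighbourhoods given by Proposition
\ref{p:local}. By Definition \ref{d:sf}, such an interval $[s',s'']$ contributes
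$n_-(a_{s'})-n_-(a_{s''})$ to $\SF\{A_{s,D_s}\}$ and
$n_-(b_{s'})-n_-(b_{s''})$ to $\SF\{T_s\}$. These contributions are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:abstract}]
Assumptions \ref{a:general}a, c and d hold by hypothesis. The range of $A_s$ is
closed, since it contains the range of the Fredholm operator $A_{s,D_s}$. By the
density of $D_W$, a vector orthogonal to it is orthogonal to
$\ran(A_s^{\min})^*$, and so lies in $\ker A_s^{\min}=\{0\}$. This proves (b).

The map $\g:D_W\to L$ is bounded, even if the embedding of $H$ is not assumed to
be continuous. Indeed, let $u_k\to0$ in $D_W$ and $\g u_k\to\xi$ in $L$. Green's
formula gives $\w_s(\xi,H)=0$. Since $S_sH=H$, we get
$h_s(\xi,\xi)=\lim h_s(\xi,\g u_k)=0$. So $\g$ has closed graph, and Theorem
\ref{t:general} applies.
\end{proof}

\begin{rem}
One of the dropped hypotheses matters for the geometric application. In
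\cite[Assumptions 2.9b]{BZ04}, the splitting of $H$ is required to extend to a
splitting $\beta^+\oplus\beta^-$ of the strong symplectic space
$\beta=\dom(A_s^{\min})^*/D_m$. The subspace $D_s/D_m\subset H$ is Lagrangian in
$\beta$, so it projects onto both $\beta^+$ and $\beta^-$. This forces
$H=\beta$, which fails for $D_W=H^1(M)$ if $\dim M>1$. Theorem \ref{t:general}
has no such restriction.
\end{rem}

\section{Curves of Elliptic Boundary Problems}\label{s:geometric}

\subsection{Facts about a Single Operator}\label{ss:facts}
Recall that $\g$ maps $H^1(M)$ onto $H^{1/2}(\Si)$ with kernel $H^1_0(M)$. Let
$A:H^1(M)\to L^2(M)$ be a formally self-adjoint elliptic differential operator
of first order. We use three classical results, none of which involves a
parameter.
\begin{enumerate}
\item[(E1)] \emph{The Dirichlet problem for the strongly elliptic operator $A^2$}
\cite[Chapter 4]{Mc00}. For $w\in H^1_0(M)$ one has
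$\norm w_{H^1}\le C(\norm w+\norm{Aw})$. If also $A^2w\in L^2(M)$, then
$w\in H^2(M)$.
\item[(E2)] \emph{The Calder\'on projection} \cite{Se66,Se69}. It is a
pseudo-differential projection $Q$ of order $0$ with
$\ran Q\cap H^{1/2}(\Si)=\g(\ker A)$.
\item[(E3)] \emph{Necessity of ellipticity} \cite[Section 19.5]{Ho85}. Let $B$ be
a pseudo-differential operator of order $0$ between bundles over $\Si$, with
finite-dimensional kernel and closed range in $L^2$. Then $B$ has a left
parametrix of order $0$. In particular, $\xi\in L^2$ and $B\xi\in H^{1/2}$ imply
$\xi\in H^{1/2}$.
\end{enumerate}

\subsection{Proof of Theorem \ref{t:geometric}}\label{ss:proof}
We check Assumptions \ref{a:general} for
\begin{gather*}
X:=L^2(M),\qquad D_W:=H^1(M),\qquad L:=L^2(\Si),\\
\la_s:=\ker P_s,\qquad\mu_s:=\ran Q_s .
\end{gather*}

\emph{The symplectic data.} The principal symbol of a first order operator is
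bounded pointwise by a constant times its norm in $\Bb(H^1,L^2)$. To see this,
apply the operator to $e^{i\tau\varphi}u$ and let $\tau\to\infty$. So $\{J_s\}$
is continuous in the supremum norm, and $S_s:=\operatorname{sign}(iJ_s)$ defines
a continuous family of symplectic splittings. It is the one used in \cite{BZ04}.
We have $(\la_s+\mu_s)^{\w_s}=\la_s\cap\mu_s$. Since $J_s$ is invertible and
$\la_s+\mu_s$ is closed, the pair has index $0$, and
\begin{equation}\label{e:annihilator}
(\la_s\cap\mu_s)^{\w_s}=\la_s+\mu_s .
\end{equation}
Thus we are in the situation of Subsection \ref{ss:pairs}, and the Maslov index
is defined. Assumption (a) is Green's formula. The other assumptions concern one
value of $s$ at a time, so we drop the subscript.

\emph{Assumption} (b). By (E1), Rellich's lemma and weak inner UCP, $\norm{Aw}$
is an equivalent norm on $H^1_0(M)$. So for $f\in X$ there is $w\in H^1_0(M)$
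with $\ip{Aw}{A\varphi}=\ip{f}{\varphi}$ for all $\varphi\in H^1_0(M)$. Then
$A(Aw)=f$, and $Aw\in H^1(M)$ by (E1).

\emph{Assumption} (c). The operator $\xi\mapsto(P\xi,(I-Q)\xi)$ is Fredholm from
$L$ to $\ran P\oplus\ker Q\cong L/\la\oplus L/\mu$. By (E3),
\begin{equation}\label{e:regular}
\xi\in\la\ \text{ and }\ (I-Q)\xi\in H^{1/2}(\Si)
\quad\Longrightarrow\quad\xi\in H^{1/2}(\Si).
\end{equation}
In particular $\la\cap\mu\subset H^{1/2}(\Si)$, and (c) follows from (E2).

\emph{Assumption} (d). The operator $A_P$ is densely defined and symmetric. By
(c) and weak inner UCP, $\g$ maps $N:=\ker A_P$ bijectively onto $\la\cap\mu$. So
$N$ is finite-dimensional.

Let $f\perp N$, and choose $w\in H^1(M)$ with $Aw=f$. Then
$\w(\g w,\g v)=\ip fv=0$ for all $v\in N$. By \eqref{e:annihilator}, $\g w=l+m$
with $l\in\la$ and $m\in\mu$. Since $(I-Q)l=(I-Q)\g w$ lies in $H^{1/2}(\Si)$, so
does $l$ by \eqref{e:regular}, and hence so does $m$. By (E2), $m=\g w'$ with
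$w'\in\ker A$. Now $w-w'\in\dom A_P$ and $A(w-w')=f$. Together with symmetry, this
shows $\ran A_P=N^\perp$.

Finally, let $y\in\dom A_P^*$. Then $A_P^*y\perp N$, so $A_P^*y=A_Pu$ for some
$u\in\dom A_P$. Hence $y-u\in\ker A_P^*=(\ran A_P)^\perp=N$, and $y\in\dom A_P$.
Thus $A_P$ is self-adjoint and Fredholm.

Theorem \ref{t:geometric} now follows from Theorem \ref{t:general}.\qed

\subsection{Continuity of the Cauchy Data Spaces}
We add a criterion for the continuity which is part of the set-up in Subsection
\ref{ss:main}. The passage from $H^{1/2}$ to $L^2$ by duality and interpolation
is taken from B.~Booss-Bavnbek, J.~Deng, Y.~Zhou and C.~Zhu \cite{BDZZ}, who
treat operators of any order.

\begin{proposition}\label{p:calderon}
If $\{J_s\}$ is continuous in $C^1(\Si)$, then the continuity of $\{\ran Q_s\}$
in $L^2(\Si)$ follows from the other hypotheses of Theorem \ref{t:geometric}.
\end{proposition}

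\begin{proof}
The orthogonal projection onto $\mu_s=\ran Q_s$ is the pseudo-differential
operator $\widehat Q_s=Q_s(I+Q_s-Q_s^*)^{-1}$. Its kernel is $J_s\mu_s$, since
$\mu_s$ is Lagrangian. So, by (E2),
\[
H^{1/2}(\Si)=\g(\ker A_s)\oplus J_s\g(\ker A_s).
\]
The proof of (b) above used no continuity, so the right inverses $G_s$ are
available. Fix $t$, and define
$\Psi_s:\ker A_t\oplus\ker A_t\to H^{1/2}(\Si)$ by
\[
\Psi_s(u,v):=\g(I-G_sA_s)u+J_s\g(I-G_sA_s)v .
\]
This curve is norm continuous. By weak inner UCP it is invertible at $s=t$, and
hence for $s$ near $t$. Since $\widehat Q_s\Psi_s(u,v)=\Psi_s(u,0)$, the
difference $\widehat Q_s-\widehat Q_t$ tends to zero in $\Bb(H^{1/2})$ as
$s\to t$. It is symmetric, so it also tends to zero in $\Bb(H^{-1/2})$, and then
in $\Bb(L^2)$ by interpolation.
\end{proof}

\appendix
\section{Spectral Flow}

We recall the spectral flow of M.~Atiyah, V.~Patodi and I.~Singer \cite{APS76}, in
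the form given by J.~Phillips \cite{Ph96} and used in \cite{BLP05,BZ04}. Let
$\{B_s\}$ be one of the following continuous curves of closed operators:
\begin{enumerate}
\item[(i)] a curve of self-adjoint Fredholm operators, with $z_0:=0$ and
\emph{negative side} $\operatorname{Re}z<0$;
\item[(ii)] the curve $\{T_s\}$ of Lemma \ref{l:T}, with $z_0:=1$ and negative
side $\operatorname{Im}z<0$.
\end{enumerate}
For $t\in[0,1]$ choose $\e\in(0,1)$ such that $B_t$ has no spectrum in
$0<|z-z_0|\le\e$. For $s$ in an interval $I_t$ around $t$, the resolvent of $B_s$
exists on the circle $|z-z_0|=\e$ and is jointly norm continuous in $(s,z)$
\cite[Theorems IV.3.15 and IV.3.16]{Ka}. So the Riesz projection
\[
\Pi_s:=\frac1{2\pi i}\oint_{|z-z_0|=\e}(z-B_s)^{-1}\,dz
\]
and the bounded operator $(B_s-z_0)\Pi_s$ are norm continuous on $I_t$. In both
cases $\ran\Pi_t=\ker(B_t-z_0)$ is finite-dimensional. Hence $\Pi_s$ has constant
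finite rank, and
\begin{equation}\label{e:small}
\norm{(B_s-z_0)\Pi_s}\to0\qquad\text{as }s\to t .
\end{equation}
Let $\nu_t(s)$ be the number of eigenvalues of $B_s|_{\ran\Pi_s}$ on the negative
side, with multiplicity.

\begin{definition}\label{d:sf}
Choose $0=s_0<\dots<s_r=1$ and points $t_k$ with $[s_{k-1},s_k]\subset I_{t_k}$.
Then
\[
\SF\{B_s\}:=\sum_{k=1}^r\bigl(\nu_{t_k}(s_{k-1})-\nu_{t_k}(s_k)\bigr).
\]
\end{definition}

The eigenvalues in question lie on the real line in case (i), and on the unit
circle in case (ii). So those between two of the circles above cannot change
sides, and $\nu_t-\nu_{t'}$ is constant on $I_t\cap I_{t'}$. Passing to a common
refinement shows that the sum does not depend on the choices.

\end{document}
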